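# Joint distribution of thresholds for Schensted row insertion into random tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** The place where Schensted row insertion creates a new box is governed by a family of thresholds, one for each convex corner of the tableau. For a uniformly random tableau of fixed shape, Marciniak and Śniady expressed the cumulants of a single threshold as a sum over non-crossing alternating trees. We determine the joint law of any number of thresholds, for every shape. Our main formula is a sum over two-sided non-crossing alternating trees, and its one-point case is their theorem. We also give a finite determinantal formula for the joint distribution function. As an application, we show that for large diagrams nearby thresholds converge to coalescing Brownian motions, while distant ones become independent. For the RSK insertion tableau of an i.i.d. sequence, the insertion function converges locally to the Arratia flow. In particular, the new box has the Gaussian fluctuations conjectured by Marciniak and Śniady.

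## 1. Introduction

### 1.1. Basic definitions

We draw Young diagrams in the French convention and also use the Russian coordinates $u=x-y$, $v=x+y$. In these coordinates the boundary of a diagram $\lambda$ is the graph of a function $\omega_\lambda$, its *profile*. The $u$-coordinate of a box is denoted by $c(\square)$.

A *Poissonized tableau* of shape $\lambda$ is a filling of $\lambda$ with numbers from $[0,1]$ that increase along rows and columns. These fillings form a polytope, and *uniformly random* refers to its normalized Lebesgue measure. We ignore the null set on which two entries coincide.

In the *Schensted row insertion* $T\leftarrow z$, the number $z$ replaces the least entry of the first row that exceeds it. The displaced entry is inserted into the second row in the same way, and so on, until some number is appended to the end of a row. We write $\operatorname{u-Ins}(T;z)$ for the $u$-coordinate of the new box.

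### 1.2. The threshold

The function $z\mapsto\operatorname{u-Ins}(T;z)$ is weakly increasing. Following [MS1], we call its inverse
$$F_T(u)=\inf\{z\in[0,1]:\operatorname{u-Ins}(T;z)>u\},\qquad \inf\emptyset=1,$$
the *threshold*. The random step function $F_T$ tells us where the insertion of every possible number ends.

### 1.3. Insertion into a random tableau

Romik and Śniady [RS1] proved a law of large numbers for the position of the new box when $T$ is the RSK insertion tableau of a long i.i.d. sequence. Marciniak and Śniady [MS1, Theorem 3.1] computed all cumulants of $F_T(u)$ for a fixed shape and a single $u$. In [MS2] they deduced a central limit theorem for the new box, under regularity assumptions on the shapes. They left the case of the i.i.d. sequence as a conjecture.

These are one-point results, and we know of no earlier formula for the joint law of two thresholds of a general shape. Romik and Śniady [RS2, Section 6] recently suggested that a related object, the jeu de taquin forest, has a coalescing flow as its scaling limit. Determinantal formulas for coalescing particles with Markovian motion are due to Warren [War]; see [Ś2] for recent extensions.

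### 1.4. Problem statement and paper overview

**Problem 1.1.** Let $T$ be a uniformly random Poissonized tableau of shape $\lambda$. Find the joint law of $F_T(u_1),\dots,F_T(u_m)$, in a form that remains usable when $\lambda$ is large.

Theorems 3.1 and 3.2 solve this problem.

- Section 2 introduces the trees and recalls the transition measure and Warren's formula.
- Section 3 states the main results.
- Section 4 derives the limit theorems, including the conjecture of [MS2] on the new box. The second conjecture of that paper, on jeu de taquin paths, is not treated here.
- Sections 5–7 prove the main results. They do not use the cumulant formula of [MS1].

## 2. Additional definitions

### 2.1. Transition measure

Let $\mathsf x_0<\mathsf y_1<\mathsf x_1<\dots<\mathsf y_L<\mathsf x_L$ be the $u$-coordinates of the concave corners $\mathsf x_l$ and the convex corners $\mathsf y_l$ of $\lambda$. Kerov's *transition measure* $\mu_\lambda$ [Ker] is the probability measure on the concave corners defined by
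$$\mathbf G_\lambda(z)=\frac{\prod_l(z-\mathsf y_l)}{\prod_l(z-\mathsf x_l)}=\sum_x\frac{\mu_\lambda(x)}{z-x}.$$
Adding a box $\square$ to $\lambda$ multiplies $\mathbf G_\lambda(z)$ by $Q(z-c(\square))$, where $Q(z)=z^2/(z^2-1)$. As in [MS1], put
$$\mathbf G^+_\lambda(u)=\sum_x\frac{\mu_\lambda(x)}{1+|x-u|}.$$

### 2.2. Admissible points

The threshold equals $0$ to the left of $\mathsf x_0$ and $1$ from $\mathsf x_L$ on. It is constant on each interval $[\mathsf x_{l-1},\mathsf x_l)$. So nothing is lost by considering only points $u_1<\dots<u_m$ that lie in pairwise different intervals of this form. We call such points *admissible*.

The interval of $u_i$ contains exactly one convex corner. Let $r_i$ be the row at whose end this corner lies. Its coordinate is $\lambda_{r_i}-r_i$, and $r_1>\dots>r_m$. Distinct convex corners differ by at least $2$.

### 2.3. Two-sided non-crossing alternating trees

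Let $\mathbf j=(j_1,\dots,j_k)$ be a word in the letters $1,\dots,m$. A position $a\in\{1,\dots,k-1\}$ is an *ascent* if $j_a\le j_{a+1}$, and a *descent* otherwise. The number of descents is $\operatorname{des}\mathbf j$. An edge with endpoints $p<q$ *covers* the positions $p,\dots,q-1$.

A *$\mathbf j$-tree* is a tree on $\{1,\dots,k\}$, with vertices colored black or white, such that:

- (a) each edge joins a black vertex $b$ to a white vertex $w$, and is written $(b,w)$;
- (b) there are no two edges $\{p,q\}$, $\{p',q'\}$ with $p<p'<q<q'$;
- (c) an edge with $b<w$ covers only ascents, and an edge with $w<b$ covers only descents.

For $k=1$ the single vertex is black. We write $\mathbb T_{\mathbf j}$ for the set of $\mathbf j$-trees, and $B_H$ for the set of black vertices of $H$.

If $\mathbf j$ has no descents, these are the non-crossing alternating trees of [GGP] and [MS1], counted by the Catalan number $\mathrm{Cat}_{k-1}$. A general $\mathbf j$-tree is a chain of such trees, one for each maximal run of ascents or of descents, with colors reversed on the runs of descents. Hence $|\mathbb T_{\mathbf j}|\le4^{k-1}$.

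A *decoration* of $H\in\mathbb T_{\mathbf j}$ is a sequence $\mathbf x=(x_1,\dots,x_k)$ of concave corners such that $x_b\le u_{j_b}$ for black $b$ and $x_w>u_{j_w}$ for white $w$.

### 2.4. Coalescing Brownian motions

Let $\mathcal A_\tau(b)$ denote the position at time $\tau$ of the particle started at $b$ in a system of coalescing standard Brownian motions (the *Arratia flow*). Let $\mathcal N$ be the standard normal distribution function. Warren [War] proved that for $b_1<\dots<b_m$ and $z_1\le\dots\le z_m$,
$$\mathbb P\big(\mathcal A_\tau(b_i)\le z_i\text{ for all }i\big)=\det\Big[\mathcal N\Big(\frac{z_l-b_i}{\sqrt\tau}\Big)-\mathbf 1_{i<l}\Big]_{i,l=1}^m.\tag{2.1}$$
For a weakly increasing random vector, such probabilities determine the law. We will use a deterministic form of (2.1).

**Lemma 2.1.** If $Z_1\le\dots\le Z_m$ and $z_1\le\dots\le z_m$, then
$$\prod_i\mathbf 1_{Z_i\le z_i}=\det\big[\mathbf 1_{i\ge l}-\mathbf 1_{Z_i>z_l}\big]_{i,l=1}^m.$$

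*Proof.* If $Z_i\le z_i$ for all $i$, the matrix is lower unitriangular. If $Z_p>z_p$, all entries with $i\ge p\ge l$ vanish. A zero block of size $(m-p+1)\times p$ forces the determinant to vanish. ∎

The right-hand side is a linear combination of minors of $[\mathbf 1_{Z_i>z_l}]$. Therefore the law of a weakly increasing random vector is determined by the antisymmetrizations of the laws of its subvectors.

## 3. The main result

### 3.1. The tree formula

Let $T$ be a uniformly random Poissonized tableau of shape $\lambda$, and let $u_1<\dots<u_m$ be admissible. For a word $\mathbf j$ of length $k$, define
$$C(\mathbf j)=\sum_{H\in\mathbb T_{\mathbf j}}\ \sum_{\mathbf x}\ \frac{(-1)^{|B_H|-1+\operatorname{des}\mathbf j}\ \prod_{a=1}^k\mu_\lambda(x_a)}{\prod_{(b,w)\in H}(x_w-x_b+w-b)},$$
where $\mathbf x$ runs over the decorations of $H$. The denominators are positive, by (3.4) below. Put
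$$K(s_1,\dots,s_m)=\sum_{k\ge1}\frac1k\sum_{\mathbf j\in\{1,\dots,m\}^k}C(\mathbf j)\,s_{j_1}\cdots s_{j_k}.$$

**Theorem 3.1 (The main result).** For every $\lambda$ and all admissible $u_1<\dots<u_m$,
$$\mathbb E\det\big[e^{s_lF_T(u_i)}\big]_{i,l=1}^m=\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\,\exp K(s_{\sigma(1)},\dots,s_{\sigma(m)})\tag{3.1}$$
as power series in $s_1,\dots,s_m$.

For $m=1$ the theorem says that the $k$-th cumulant of $F_T(u_1)$ is $(k-1)!\,C(1,\dots,1)$. This is [MS1, Theorem 3.1].

For general $m$, the left-hand side of (3.1) is the Laplace transform of the antisymmetrized joint law. By Lemma 2.1, formula (3.1) for all subfamilies of the points therefore determines the entire joint law.

**Example.** Write
$$M_i=\sum_{x\le u_i}\mu_\lambda(x),\qquad V_i=\sum_{x\le u_i<x'}\frac{\mu_\lambda(x)\mu_\lambda(x')}{x'-x+1}$$
for the mean and the variance of $F_T(u_i)$. For $i<l$, the words $(i,l)$ and $(l,i)$ give the factors $1/(x'-x+1)$ and $-1/(x'-x-1)$. Thus
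$$K=\sum_iM_is_i+\frac12\sum_iV_is_i^2-\sum_{i<l}s_is_l\sum_{x\le u_i,\ x'>u_l}\frac{\mu_\lambda(x)\mu_\lambda(x')}{(x'-x)^2-1}+\cdots.\tag{3.2}$$

The antisymmetrization in (3.1) cannot be dropped. For $\lambda=(2,1)$, the coefficient of $s_1s_2$ in $K$ is $-3/320$, while the covariance of the two thresholds is $1/64$. On the other hand, (3.1) with $s_1=-s_2$ gives $\mathbb E\,(F_T(u_2)-F_T(u_1))^3=1/10$. This agrees with a direct computation over the two standard tableaux of this shape.

### 3.2. The joint distribution function

Fix $N$ larger than the number of rows of $\lambda$. For $\alpha\in\mathbb Z^N$ put
$$\operatorname{vol}_t(\alpha)=\det\Big[\frac{t^{\alpha_a-a+b}}{(\alpha_a-a+b)!}\Big]_{a,b=1}^N,\qquad\operatorname{vol}=\operatorname{vol}_1,$$
where entries with a negative exponent are zero. This is a multiple of $t^{|\alpha|}$, where $|\alpha|=\sum_a\alpha_a$, and it vanishes if $|\alpha|<0$.

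Let $S_a$ be the shift $(S_ag)(\alpha)=g(\alpha+e_a)$, and let $h_p$ be the complete homogeneous symmetric polynomial. Define commuting operators $\psi_0(y)=1$ and
$$\psi_r(y)=(S_1\cdots S_r)^{-1}\sum_{p\ge0}\frac{(-1)^py^{r+p}}{(r+p)!}\,h_p(S_1^{-1},\dots,S_r^{-1}).$$
When they act on $\operatorname{vol}_t$, only finitely many terms contribute at each $\alpha$.

**Theorem 3.2.** For admissible $u_1<\dots<u_m$ and $0\le z_1\le\dots\le z_m\le1$,
$$\mathbb P\big(F_T(u_i)\le z_i\text{ for all }i\big)=\frac{\Big(\det\big[\mathbf 1_{i\ge l}-\psi_{r_i}(1-z_l)\big]_{i,l=1}^m\operatorname{vol}\Big)(\lambda)}{\operatorname{vol}(\lambda)}.$$

### 3.3. Upper bound for the coefficients

**Proposition 3.3.** Suppose also that $u_{i+1}-u_i\ge2$ for all $i$. Put $\gamma=\max_i\mathbf G^+_\lambda(u_i)$ and $V=\max_iV_i$. For each word of length $k\ge2$,
$$|C(\mathbf j)|\le8V(4\gamma)^{k-2}.\tag{3.3}$$
In particular, (3.1) is an identity of analytic functions for $4\gamma\sum_i|s_i|<1$.

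*Proof.* Consider an edge $(b,w)$. By condition (c), $u_{j_w}\ge u_{j_b}$ if $b<w$, and $u_{j_w}-u_{j_b}\ge2(b-w)$ if $w<b$. In both cases
$$x_w-x_b+w-b\ \ge\ 1+|x_w-u_{j_w}|+|x_b-u_{j_b}|.\tag{3.4}$$
Since $x_w-x_b$ is an integer, the left-hand side is also at least $\frac12(x_w-x_b+1)$.

Now remove leaves one at a time, as in [MS1, Lemma 3.5]. By (3.4), summing over the decoration of a leaf costs at most a factor $\gamma$. The last remaining edge contributes at most $2V$. There are at most $4^{k-1}$ trees. ∎

Moving each $u_i$ to the convex corner in its interval changes neither the thresholds nor the decorations. So (3.4) gives positivity of the denominators for all admissible points.

### 3.4. Sketch of the proof

Deleting the largest entry of $T$ changes the thresholds in a simple way. A determinant of thresholds then satisfies a closed differential equation, which we solve with shift operators in Section 5. The mechanism is analogous to that of the Karlin–McGregor formula [KM].

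In Section 6 we write the solution as a series of contour integrals, with one vertical line for each $u_i$, and take its logarithm. In Section 7 each resulting integral becomes the Laplace transform of a polyhedral cone, which the $\mathbf j$-trees triangulate.

## 4. Application: convergence to coalescing Brownian motions

### 4.1. General shapes

Consider any sequence of diagrams $\lambda^{(n)}$ with admissible points $u_1<\dots<u_m$ depending on $n$. Let $T$ be uniformly random of shape $\lambda^{(n)}$, and let $\epsilon=\epsilon_n>0$.

**Theorem 4.1.** Assume that, as $n\to\infty$:

1. $\mathbf G^+_{\lambda^{(n)}}(u_i)=o(\epsilon)$;
2. $(M_{i+1}-M_i)/\epsilon\to\Delta_i\in(0,\infty]$;
3. $V_i/\epsilon^2\to\tau_i\in(0,\infty)$, where $\tau_i=\tau_{i+1}$ whenever $\Delta_i<\infty$.

Cut $\{1,\dots,m\}$ into *clusters* at the indices with $\Delta_i=\infty$. Choose numbers $b_i$ with $b_{i+1}-b_i=\Delta_i$ inside each cluster. Then
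$$\Big(b_i+\frac{F_T(u_i)-M_i}{\epsilon}\Big)_{i=1}^m\ \xrightarrow{d}\ \big(\mathcal A_{\tau_i}(b_i)\big)_{i=1}^m,$$
where different clusters use independent Arratia flows.

*Proof.* We have $M_{i+1}-M_i\le(1+u_{i+1}-u_i)\,\mathbf G^+_{\lambda^{(n)}}(u_i)$. Assumptions 1 and 2 thus give $u_{i+1}-u_i\to\infty$. The coefficient of $s_is_l$ in (3.2) is at most $V_i/(u_l-u_i-1)=o(\epsilon^2)$ in absolute value. Together with (3.3), this shows that for each fixed $t\in\mathbb R^m$ the series $K(t/\epsilon)$ converges for large $n$, and
$$K(t/\epsilon)=\sum_it_iM_i/\epsilon+\frac12\sum_i\tau_it_i^2+o(1).\tag{4.1}$$
The series $K$ of a subfamily of the points is obtained by setting the other variables to zero.

Put $Y_i=(F_T(u_i)-M_i)/\epsilon$. By the one-point case of (3.1), each exponential moment of $Y_i$ stays bounded. Pass to a subsequence along which $(b_i+Y_i)$ converges in distribution to a vector $(Z_i)$. Joint exponential moments converge too, and $(Z_i)$ is weakly increasing within each cluster.

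Fix $I\subseteq\{1,\dots,m\}$ and strictly increasing reals $(t_i)_{i\in I}$. Formula (3.1) for the subfamily $I$, together with (4.1), gives
$$\sum_{\sigma\in\mathfrak S_I}\operatorname{sgn}(\sigma)\,e^{\sum_i(t_{\sigma(i)}-t_i)M_i/\epsilon}\Big(\mathbb Ee^{\sum_it_{\sigma(i)}Y_i}-e^{\frac12\sum_i\tau_it_{\sigma(i)}^2+o(1)}\Big)=0.$$
Each partial sum $\sum_{i\in I,\,i\le p}(t_{\sigma(i)}-t_i)$ is nonnegative, and it is zero only if $\sigma$ preserves $I\cap[1,p]$. Summation by parts shows that the exponential prefactor tends to $\exp\sum_i(t_{\sigma(i)}-t_i)b_i$ if $\sigma$ preserves every cluster, and to $0$ otherwise. Therefore, with $J$ running over the clusters,
$$\mathbb E\prod_J\det\big[e^{t_lZ_i}\big]_{i,l\in I\cap J}=\prod_J\det\big[e^{t_lb_i+\tau_it_l^2/2}\big]_{i,l\in I\cap J}.$$

Both sides are entire in $t$, so the identity also holds for imaginary $t$. By uniqueness of the Fourier transform, the law of $(Z_i)_{i\in I}$, antisymmetrized within each cluster, is the same as for independent Gaussian variables with means $b_i$ and variances $\tau_i$.

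Apply Lemma 2.1 in each cluster and expand into minors. The expectation of each resulting term is the same as for these independent Gaussians. Thus, for $z_i$ weakly increasing within clusters, $\mathbb P(Z_i\le z_i\text{ for all }i)$ is the product over the clusters of the determinants (2.1). This identifies every subsequential limit. ∎

### 4.2. RSK applied to a random sequence

Let $w_1,w_2,\dots$ be independent and uniform on $[0,1]$, and let $T_n=((\emptyset\leftarrow w_1)\leftarrow\cdots)\leftarrow w_n$. The shape of $T_n$ has the Plancherel distribution. Given the shape, $T_n$ is uniformly random [MS1, Lemma 5.1].

Let $f_{\rm SC}(u)=\frac1{2\pi}\sqrt{4-u^2}$ be the semicircle density and $F_{\rm SC}$ its distribution function. For $u_0\in(-2,2)$ put
$$z_0=F_{\rm SC}(u_0),\qquad\varrho=f_{\rm SC}(u_0),\qquad\tau=\frac\pi3\sqrt{4-u_0^2}.$$

**Theorem 4.2.** Each of the processes
$$\widehat F_n(\xi)=\frac{F_{T_n}(u_0n^{1/2}+\xi n^{1/4})-z_0}{\varrho\,n^{-1/4}},\qquad\widehat U_n(\zeta)=\frac{\operatorname{u-Ins}(T_n;z_0+\varrho\zeta n^{-1/4})-u_0n^{1/2}}{n^{1/4}}$$
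converges in finite-dimensional distributions to $\mathcal A_\tau(\cdot)$. For finitely many distinct values of $u_0$ the convergence is joint, and the limits are independent.

In particular, $\widehat U_n(0)$ converges to the centered Gaussian law of variance $\tau$. By Lemma 4.3 below, the new box lies within $o(n^{1/4})$ of the limit curve. Its two-dimensional fluctuation therefore converges to a Gaussian vector on the tangent line. This proves the conjecture on the new box stated in [MS2, Section 1].

We need two estimates. Let
$$\Omega_n(x)=\frac1\pi\int_0^\pi|2\sqrt n\cos\phi-x|\,d\phi$$
be the Logan–Shepp–Vershik–Kerov curve at scale $\sqrt n$. The first estimate is a crude consequence of standard facts.

**Lemma 4.3.** With probability tending to $1$, the shape $\lambda$ of $T_n$ satisfies $\sup|\omega_\lambda-\Omega_n|=O(n^{1/5})$.

*Proof.* The profile increases with $n$. With probability tending to $1$, the number $n$ lies between two Poisson variables with means $\bar n=n\pm n^{3/5}$. Also $\sup|\Omega_{\bar n}-\Omega_n|=O(n^{1/10})$. So it suffices to treat the Poissonized Plancherel measure with mean size $\bar n$.

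Put $t=2\sqrt{\bar n}$, and let $J_k=J_k(t)$ be the Bessel functions. By [BOO], the set $\{\lambda_a-a\}\subset\mathbb Z$ is a determinantal process with the projection kernel
$$\mathsf J(y,y')=\sum_{p\ge1}J_{y+p}J_{y'+p}=\frac t2\cdot\frac{J_yJ_{y'+1}-J_{y+1}J_{y'}}{y-y'}.$$
For an integer $x$ we have $\omega_\lambda(x)=x+2X_x$, where $X_x$ is the number of points in $[x,\infty)$.

*The mean.* The numbers $J_k^2$, $k\in\mathbb Z$, form a symmetric probability distribution with characteristic function $J_0(2t\sin\frac\xi2)$. The first expression for the kernel gives $\mathbb E\,\omega_\lambda(x)=\sum_k|k-x|J_k^2$. The characteristic function of $t\cos\phi$ is $J_0(t\xi)$. Using $|y|=\frac1\pi\int_{\mathbb R}(1-\cos\xi y)\,\xi^{-2}d\xi$ and $|J_0|,|J_0'|\le1$, we obtain
$$|\mathbb E\,\omega_\lambda(x)-\Omega_{\bar n}(x)|\le\frac1\pi\int_{\mathbb R}\frac{\min(2,t|\xi|^3)}{\xi^2}\,d\xi=O(n^{1/6}).$$

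*The variance.* We have $\operatorname{Var}X_x=\sum_{y\ge x>y'}\mathsf J(y,y')^2$. Landau's bound $|J_k(t)|\le t^{-1/3}$ [Lan] and the identity $\sum_kJ_k^2=1$ show that the $d$ pairs with $y-y'=d$ contribute $O(\min(n^{1/3}d^{-1},n^{2/3}d^{-2}))$. Hence $\operatorname{Var}X_x=O(n^{1/3}\log n)$.

The count $X_x$ is distributed as a sum of independent Bernoulli variables [HKPV]. By Bernstein's inequality, $\mathbb P(|X_x-\mathbb EX_x|>n^{1/5})$ decays faster than any power of $n$. Take a union bound over the integers $|x|\le3\sqrt n$. The estimate extends to all real $x$, because profiles are $1$-Lipschitz and $\omega_\lambda(x)-|x|$ decreases away from the origin. ∎

The second estimate is a continuity property of the transition measure. Results of this kind were obtained by Śniady [Ś1]; we give a direct proof of the version we need.

**Lemma 4.4.** If $\sup|\omega_\lambda-\Omega_n|\le D$ with $1\le D\le\sqrt n$, then
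$$\sup_u\big|\mu_\lambda((-\infty,u])-F_{\rm SC}(u/\sqrt n)\big|=O(Dn^{-1/2}\log n).$$

*Proof.* Let $\mathbf G_n$ be the Cauchy transform of the semicircle law on $[-2\sqrt n,2\sqrt n]$. It satisfies $|\mathbf G_n(z)|\le\min(n^{-1/2},1/\operatorname{Im}z)$. We have $\log\mathbf G_\lambda(z)=-\frac12\int\log(z-x)\,\omega_\lambda''(dx)$, and the same relation holds between $\mathbf G_n$ and $\Omega_n$ [Ker]. Two integrations by parts give
$$\Big|\log\frac{\mathbf G_\lambda(z)}{\mathbf G_n(z)}\Big|=\frac12\Big|\int\frac{\omega_\lambda(x)-\Omega_n(x)}{(z-x)^2}\,dx\Big|\le\frac{\pi D}{2\operatorname{Im}z}.$$
Thus $|\mathbf G_\lambda-\mathbf G_n|=O\big(Dy^{-1}\min(n^{-1/2},y^{-1})\big)$ for $y=\operatorname{Im}z\ge D$.

For a probability measure $\mu$ with Cauchy transform $\mathbf G$, consider the smoothed distribution function
$$\frac12+\frac1\pi\int\arctan\frac{u-x}D\,\mu(dx)=\frac12+\frac1\pi\int_D^\infty\operatorname{Re}\mathbf G(u+\mathrm iy)\,dy.$$
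For our two measures these functions differ by $O(Dn^{-1/2}\log n)$.

The smoothing changes a distribution function by at most $\int\min(1,D/|u-x|)\,\mu(dx)$. Both measures satisfy $\mu([x-D,x+D])\le2D|\mathbf G(x+\mathrm iD)|=O(Dn^{-1/2})$ for all $x$. So this error is also $O(Dn^{-1/2}\log n)$. ∎

*Proof of Theorem 4.2.* Take any deterministic sequence of diagrams that satisfy the bound of Lemma 4.3. The error in Lemma 4.4 is then $\delta=O(n^{-3/10}\log n)=o(n^{-1/4})$. We check the assumptions of Theorem 4.1, with $\epsilon=n^{-1/4}$, at points $u=u_0n^{1/2}+\xi n^{1/4}$.

The mean is $z_0+\varrho\xi n^{-1/4}+o(n^{-1/4})$. This gives assumption 2, and also admissibility for large $n$. Integration by parts gives $\mathbf G^+_\lambda(u)\le2\delta+O(n^{-1/2}\log n)$, which is assumption 1.

The variance equals
$$\int_0^\infty\!\!\int_0^\infty\frac{2\,\mu_\lambda([u-a,u])\,\mu_\lambda((u,u+b])}{(a+b+1)^3}\,da\,db.$$
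The rescaled semicircle law gives mass at most $\min(1,a/\sqrt n)$ to an interval of length $a$. Replacing $\mu_\lambda$ by this law therefore changes the integral by $O(\delta n^{-1/2}\log n+\delta^2)=o(n^{-1/2})$. By dominated convergence, $\sqrt n$ times the variance tends to
$$\iint_{x<u_0<x'}\frac{f_{\rm SC}(x)f_{\rm SC}(x')}{x'-x}\,dx\,dx'=\int_{u_0}^2\frac{x'}2f_{\rm SC}(x')\,dx'=\frac{(4-u_0^2)^{3/2}}{12\pi}=\varrho^2\tau.$$
Here we used antisymmetry and the principal value $\int f_{\rm SC}(x)(x'-x)^{-1}dx=x'/2$.

Theorem 4.1 and Brownian scaling give the claim for $\widehat F_n$, conditionally on the shape. The sequence of diagrams was arbitrary, so the convergence is uniform over the shapes allowed by Lemma 4.3. It therefore holds unconditionally.

By Lemma 5.1 below, $\widehat U_n(\zeta)>\xi$ if and only if $\widehat F_n(\xi)\le\zeta$. For increasing sequences $(\xi_i)$ and $(\zeta_i)$ it follows that
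$$\mathbb P\big(\widehat U_n(\zeta_i)>\xi_i\text{ for all }i\big)\to\det\Big[\mathcal N\Big(\frac{\zeta_l-\xi_i}{\sqrt\tau}\Big)-\mathbf 1_{i<l}\Big].$$
Apply (2.1) to the reflected flow and transpose the matrix. This shows that the limit is $\mathbb P(\mathcal A_\tau(\zeta_i)>\xi_i\text{ for all }i)$. For several values of $u_0$, the limit is the product of such determinants. ∎

## 5. Determinants of thresholds

### 5.1. Thresholds as chains

Let $\mathcal T^\lambda_t$ be the set of tableaux of shape $\lambda$ with distinct entries in $(0,t)$. An *$r$-chain* in $T$ is a sequence of entries $t_1<\dots<t_r$ with $t_a$ in row $a$. For $r\ge1$, let $\theta_r(T)$ be the largest first term of an $r$-chain, or $0$ if there is no such chain. Put $\theta_0(T)=t$.

**Lemma 5.1.**

(a) For $T\in\mathcal T^\lambda_1$ and $z\in[0,1]$, we have $\operatorname{u-Ins}(T;z)>u_i$ if and only if $z\ge\theta_{r_i}(T)$. In particular, $F_T(u_i)=\theta_{r_i}(T)$.

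(b) Suppose that the largest entry $t'$ of $T$ lies in row $a$, and let $T'\in\mathcal T^{\lambda-e_a}_{t'}$ be obtained by deleting it. Then $\theta_a(T)=\theta_{a-1}(T')$, and $\theta_r(T)=\theta_r(T')$ for all other $r\ge1$.

*Proof.* (a) The bumped entries form the greedy chain above $z$. It reaches row $r$ exactly when some $r$-chain has $t_1>z$. So the new box lies in the first $r$ rows if and only if $z\ge\theta_r$. The concave corners to the right of $u_i$ are those in the first $r_i$ rows.

(b) The entry $t'$ can occur only as the last term of an $a$-chain, and it extends every $(a-1)$-chain. ∎

### 5.2. The operator formula

We consider pairs consisting of a function $f$ and operators $\phi_r(t)$, $0\le r<N$. They are of two types:

- (E) $f(\theta)=e^{s\theta}$ and $\phi_r(t)=e^{st}\prod_{a\le r}(1+sS_a)^{-1}$, as formal series in $s$;
- (I) $f(\theta)=\mathbf 1_{\theta>z}$ and $\phi_r(t)=\mathbf 1_{t>z}\,\psi_r(t-z)$, where $z\ge0$.

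In both cases $\phi_0=f$, and $\phi_r$ is a symmetric function of $S_1,\dots,S_r$ alone. For $r\ge1$ it is continuous and piecewise smooth in $t$, and
$$\phi_r'=S_r^{-1}(\phi_{r-1}-\phi_r).\tag{5.1}$$
For (E) this is immediate. For (I) it follows from $h_p(y_1,\dots,y_r)=h_p(y_1,\dots,y_{r-1})+y_rh_{p-1}(y_1,\dots,y_r)$.

**Proposition 5.2.** Take $m\ge0$ pairs $(f_l,\phi^l)$ of the same type. For every diagram $\lambda$ with fewer than $N$ rows, every $\mathbf r\in\{0,\dots,N-1\}^m$ and every $t>0$,
$$\int_{\mathcal T_t^\lambda}\det\big[f_l(\theta_{r_i}(T))\big]_{i,l}\,dT=\Big(\det\big[\phi^l_{r_i}(t)\big]_{i,l}\operatorname{vol}_t\Big)(\lambda).$$

*Proof.* Denote the two sides by $A_{\lambda,\mathbf r}(t)$ and $B_{\lambda,\mathbf r}(t)$. We use induction on $|\lambda|+m$.

If some $r_i=0$, then row $i$ equals $(f_l(t))_l$ on both sides, and expansion along this row reduces $m$. If two of the $r_i$ coincide, both sides vanish. So assume that the $r_i$ are positive and distinct.

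As $t\to0$, both sides tend to $\mathbf 1_{\lambda=\emptyset}\det[f_l(0)]$. Indeed, $\operatorname{vol}_0(\alpha)=0$ unless $|\alpha|=0$. In type (E) only nonnegative powers of the shifts occur, and in type (I) we have $\phi_r(0)=0=f(0)$. It remains to compare derivatives.

Let $\mathbf r^a$ be obtained from $\mathbf r$ by replacing the entry $a$, if present, with $a-1$. Integrating over the position and value of the largest entry, and using Lemma 5.1(b), we get almost everywhere
$$A'_{\lambda,\mathbf r}=\sum_{a:\ \lambda-e_a\text{ is a diagram}}A_{\lambda-e_a,\mathbf r^a}.$$
On the other side, $\partial_t\operatorname{vol}_t=\sum_aS_a^{-1}\operatorname{vol}_t$. Differentiating the operator determinant row by row with (5.1) gives
$$B'_{\lambda,\mathbf r}=\sum_{a=1}^NB_{\lambda-e_a,\mathbf r^a}.$$

We claim that the terms in which $\lambda-e_a$ is not a diagram vanish. Suppose first that $a<N$ and $\lambda_a=\lambda_{a+1}$. Since $a$ does not occur in $\mathbf r^a$, the operator is symmetric in $S_a$ and $S_{a+1}$. Applied to $\operatorname{vol}_t$, it gives a function antisymmetric in $\alpha_a-a$ and $\alpha_{a+1}-(a+1)$. These two numbers are equal at $\alpha=\lambda-e_a$.

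If $a=N$, the operator does not involve $S_N$, and $\operatorname{vol}_t(\alpha)=0$ whenever $\alpha_N=-1$. This proves the claim. The two derivatives now agree by the induction hypothesis. ∎

The case $m=0$ is the classical fact that $\operatorname{vol}(\lambda)$ is the volume of $\mathcal T_1^\lambda$.

*Proof of Theorem 3.2.* Apply Lemma 2.1 with $Z_i=F_T(u_i)$ and expand into minors of $[\mathbf 1_{Z_i>z_l}]$. Evaluate the expectation of each minor by Lemma 5.1(a) and Proposition 5.2, with type (I) and $t=1$. Then reassemble the determinant. ∎

Type (E) gives, in the same way,
$$\mathbb E\det\big[e^{s_lF_T(u_i)}\big]=e^{s_1+\dots+s_m}\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\,\Psi(s_{\sigma(1)},\dots,s_{\sigma(m)}),\tag{5.2}$$
where
$$\Psi(s)=\frac1{\operatorname{vol}(\lambda)}\Big(\prod_{i=1}^m\prod_{a\le r_i}(1+s_iS_a)^{-1}\operatorname{vol}\Big)(\lambda).$$
It remains to show that $K=\sum_is_i+\log\Psi$. From now on we take $u_i=\lambda_{r_i}-r_i$, which changes neither side.

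## 6. Contour integrals

### 6.1. Horizontal strips

Pieri's rule [Mac, I.5] can be stated as follows. If $g(\alpha)$ is antisymmetric in $\alpha_1-1,\dots,\alpha_r-r$ and $\nu$ is a diagram, then
$$\big(h_k(S_1,\dots,S_r)g\big)(\nu)=\sum_\eta g(\eta),$$
where $\eta/\nu$ runs over the horizontal strips of $k$ boxes in the first $r$ rows.

Apply this to the factors of $\Psi$ in the order $i=m,\dots,1$. The antisymmetry holds at each step because $r_m<\dots<r_1$. We obtain
$$\Psi(s)=\sum\ \frac{\operatorname{vol}(\nu^1)}{\operatorname{vol}(\lambda)}\prod_{i=1}^m(-s_i)^{|\nu^i/\nu^{i+1}|}.\tag{6.1}$$
The sum runs over chains $\lambda=\nu^{m+1}\subseteq\nu^m\subseteq\dots\subseteq\nu^1$ in which $\nu^i/\nu^{i+1}$ is a horizontal strip in the first $r_i$ rows. Note that $u_i$ is still a convex corner of $\nu^{i+1}$, at the end of row $r_i$.

### 6.2. One strip

All vertical lines below are oriented upwards. The next formula is of the same kind as the large-contour formulas of Borodin and Corwin [BC].

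**Lemma 6.1.** Let $u$ be a convex corner of $\nu$, at the end of row $r$. Let $g$ be a rational function that vanishes at infinity and has no poles with $\operatorname{Re}z\ge u$. With $\eta$ as in Pieri's rule,
$$\sum_\eta\frac{\operatorname{vol}(\eta)}{\operatorname{vol}(\nu)}\prod_{\square\in\eta/\nu}g(c(\square))=\frac{(-1)^k}{k!}\int_{(u+\mathrm i\mathbb R)^k}\prod_{a<b}Q(z_a-z_b)\prod_{a=1}^k\mathbf G_\nu(z_a)g(z_a)\frac{dz_a}{2\pi\mathrm i}.$$

*Proof.* We have the symmetrization identity
$$\sum_{\sigma\in\mathfrak S_k}\prod_{a<b}\frac{z_{\sigma(a)}-z_{\sigma(b)}+1}{z_{\sigma(a)}-z_{\sigma(b)}}=k!.$$
It allows us to replace each $Q(z_a-z_b)$ in the integral by $(z_a-z_b)/(z_a-z_b-1)$.

Put $q_a=\nu_a-a$. For $p\in\mathbb Z^N$ define
$$G_p(z)=\frac1{z+N}\prod_{a=1}^N\frac{z-q_a}{z-p_a-1},$$
so that $\mathbf G_\nu=G_q$. Integrate over $z_k,z_{k-1},\dots,z_1$ in turn, closing each contour to the right. Each step gives a factor $-1$. The poles $z_b=z_a-1$ lie to the left of the line and do not contribute.

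If the current function is $G_p$, the enclosed poles are the points $p_a+1$ with $a\le r$. Taking the residue at such a point gives a factor $g(p_a+1)$ and replaces $G_p$ by $G_{p+e_a}$ in all remaining variables. The residue vanishes if $p_a+1=q_{a-1}$. Hence the states that occur are exactly those of the form $p_a=\eta_a-a$, with $\eta/\nu$ a horizontal strip in the first $r$ rows.

Let $W(p)$ be the sum, over all ways of reaching $p$, of the products of residues of the functions $G$. Then $W(q)=1$ and
$$W(p)=\sum_{a:\ p_a>q_a}W(p-e_a)\,\frac{\prod_b(p_a-q_b)}{(p_a+N)\prod_{b\ne a}(p_a-1-p_b)}.$$
We must show that $W(p)=k!\operatorname{vol}(\eta)/\operatorname{vol}(\nu)$, where $k=|\eta/\nu|$. Frobenius' formula $\operatorname{vol}(\eta)=\prod_{a<b}(p_a-p_b)/\prod_a(p_a+N)!$ gives
$$\frac{\operatorname{vol}(\eta-e_a)}{\operatorname{vol}(\eta)}=(p_a+N)\prod_{b\ne a}\frac{p_a-1-p_b}{p_a-p_b}.$$
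By induction on $k$, the claim reduces to
$$\sum_{a=1}^N\frac{\prod_b(p_a-q_b)}{\prod_{b\ne a}(p_a-p_b)}=k.$$
The left-hand side is the sum of the residues of $\prod_b(z-q_b)/(z-p_b)$, which equals $\sum_b(p_b-q_b)=k$. ∎

### 6.3. Regularization and the logarithm

For $R>N$ put $g_R(z)=R/(R+z)$ and $\mathbf G_R=g_R\mathbf G_\lambda$. Let $\Psi_R$ be the sum (6.1) with the additional weight $\prod_{\square\in\nu^1/\lambda}g_R(c(\square))$. Then $\Psi_R\to\Psi$ coefficientwise as $R\to\infty$.

Apply Lemma 6.1 to the strips $i=1,\dots,m$, in this order, with $\nu=\nu^{i+1}$. For a variable $z'$ introduced before step $i$ we have
$$\mathbf G_{\nu^i}(z')=\mathbf G_{\nu^{i+1}}(z')\prod_{\square\in\nu^i/\nu^{i+1}}Q(z'-c(\square)).$$
So at step $i$ the lemma is used with $g(z)=g_R(z)\prod_{z'}Q(z'-z)$. This is allowed, because the new poles have real part at most $u_{i-1}+1<u_i$.

Cauchy's determinant gives $\prod_{a<b}Q(z_a-z_b)=\det[1/(z_b-z_a+1)]$. Write $s_{\mathbf j}=s_{j_1}\cdots s_{j_k}$, and let $\int_{\mathbf j}$ denote integration over $z_a\in u_{j_a}+\mathrm i\mathbb R$ with respect to $\prod_a dz_a/(2\pi\mathrm i)$. We obtain
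$$\Psi_R=\sum_{k\ge0}\frac1{k!}\sum_{\mathbf j\in\{1,\dots,m\}^k}s_{\mathbf j}\int_{\mathbf j}\det\Big[\frac1{z_b-z_a+1}\Big]_{a,b=1}^k\prod_a\mathbf G_R(z_a).$$
The integrals converge absolutely, since $\mathbf G_R(z)=O(z^{-2})$ and $|\operatorname{Re}(z_b-z_a+1)|\ge1$.

By the exponential formula, the logarithm retains only the cyclic permutations:
$$\log\Psi_R=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{\mathbf j}s_{\mathbf j}\int_{\mathbf j}\ \prod_{a\in\mathbb Z/k\mathbb Z}\frac{\mathbf G_R(z_a)}{z_{a+1}-z_a+1}.$$
We open the cycle by the device of [MS1, Section 6]. The $k$ denominators add up to $k$, so the cyclic product is the average of the $k$ products with one denominator omitted. After summation over $\mathbf j$, these $k$ terms are equal. Thus
$$\log\Psi_R=\sum_{k\ge1}\frac1k\sum_{\mathbf j}s_{\mathbf j}\,C_R(\mathbf j),\qquad C_R(\mathbf j)=(-1)^{k-1}\int_{\mathbf j}\frac{\prod_{a=1}^k\mathbf G_R(z_a)}{\prod_{a=1}^{k-1}(z_{a+1}-z_a+1)}.\tag{6.2}$$

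## 7. Proof of Theorem 3.1

### 7.1. Triangulation of a cone

Fix a word $\mathbf j$ of length $k\ge2$ and a black and white coloring of $\{1,\dots,k\}$. For $t\in\mathbb R^{k-1}$ put $t_0=t_k=0$ and $d_a=t_a-t_{a-1}$. Let $\mathcal C$ be the cone defined by
$$t_a>0\text{ at ascents},\quad t_a<0\text{ at descents},\quad d_b>0\text{ for black }b,\quad d_w<0\text{ for white }w.$$
For a $\mathbf j$-tree $H$ with this coloring, let $\mathcal C_H$ be the set of $t$ such that
$$d=\sum_{(b,w)\in H}\ell_{bw}(e_b-e_w)\qquad\text{with all }\ell_{bw}>0.\tag{7.1}$$

For words without descents, the next lemma goes back to the triangulation of Gelfand, Graev and Postnikov [GGP].

**Lemma 7.1.** Up to a null set, $\mathcal C$ is the disjoint union of the cones $\mathcal C_H$. Each parametrization $\ell\mapsto t$ preserves Lebesgue measure.

*Proof.* The vectors $e_b-e_w$ along the edges of a tree form a basis of the lattice $\{d\in\mathbb Z^k:\sum_ad_a=0\}$. This gives the second claim.

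Let $t\in\mathcal C$, and assume that no proper nonempty subset of the $d_a$ has sum zero. This excludes only a null set. Draw the polygonal path whose $a$-th step joins $(a-1,t_{a-1})$ to $(a,t_a)$. Black steps go up and white steps go down.

For $h>0$ consider the excursions of the path above level $h$, and for $h<0$ those below level $h$. For almost every $h$, each excursion has one end on a black step $b$ and the other on a white step $w$. Let $\ell_{bw}$ be the measure of the set of levels at which $b$ and $w$ are paired in this way. Let $H$ be the graph of the pairs with $\ell_{bw}>0$.

The lengths at a vertex $a$ add up to $|d_a|$, so (7.1) holds. Conditions (a) and (c) hold by construction. Condition (b) holds because any two excursions are nested or disjoint. The $d_a$ sum to zero over each component of $H$, so $H$ is connected.

A non-crossing cycle with vertices $c_1<\dots<c_p$ contains the edges $c_1c_2$, $c_2c_3$ and $c_1c_p$. The last two both cover position $c_2$, but their left endpoints have opposite colors. This contradicts (c). Hence $H$ is a $\mathbf j$-tree, and $t\in\mathcal C_H$.

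Conversely, let $t\in\mathcal C_H$ for some $\mathbf j$-tree $H$. Then $t_a$ is the total length of the edges covering position $a$, taken with sign $+$ at an ascent and sign $-$ at a descent. Every position is covered, so $t\in\mathcal C$.

Consider an edge with $b<w$. Let $\Lambda$ be the total length of the other edges whose span contains $[b,w]$. Then $t_a\ge\Lambda+\ell_{bw}$ for $b\le a<w$, while (b) and (c) give $t_{b-1},t_w\le\Lambda$. So $b$ and $w$ are paired at all levels in $(\Lambda,\Lambda+\ell_{bw})$. The case $w<b$ is symmetric. These levels exhaust every step, so the construction above recovers $H$ from $t$. Thus the cones are disjoint. ∎

### 7.2. Completion of the proof

The function $\mathbf G_R$ is the Cauchy transform of the signed measure
$$\mu_R=g_R\,\mu_\lambda+R\,\mathbf G_\lambda(-R)\,\delta_{-R}.$$
The mass of $\mu_R$ at $-R$ tends to $-1$ as $R\to\infty$. For $k=1$, closing the contour to the left gives
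$$C_R(i)=\mu_R((-\infty,u_i))\longrightarrow M_i-1=C(i)-1.$$

Now let $k\ge2$. The real part of $z_{a+1}-z_a+1$ is at least $1$ at an ascent and at most $-1$ at a descent. Hence
$$\frac1{z_{a+1}-z_a+1}=\pm\int_{\pm t_a>0}e^{-t_a(z_{a+1}-z_a+1)}\,dt_a,$$
with sign $+$ at ascents and $-$ at descents. The product of these exponentials is $\exp\sum_a(z_a+a)d_a$. Its modulus is at most $\exp(-\sum_a|t_a|)$, so Fubini's theorem applies in (6.2). The integrals over the $z_a$ are given by
$$\int_{u+\mathrm i\mathbb R}\mathbf G_R(z)e^{zd}\frac{dz}{2\pi\mathrm i}=\begin{cases}\phantom{-}\sum_{x<u}\mu_R(x)e^{xd},&d>0,\\[2pt]-\sum_{x>u}\mu_R(x)e^{xd},&d<0.\end{cases}$$

Given atoms $x_1,\dots,x_k$ of $\mu_R$, color $a$ black if $x_a<u_{j_a}$ and white otherwise. Let $B$ be the set of black vertices and $\mathcal C$ the corresponding cone. Collecting the signs, we get
$$C_R(\mathbf j)=\sum_{x_1,\dots,x_k}(-1)^{|B|-1+\operatorname{des}\mathbf j}\prod_a\mu_R(x_a)\int_{\mathcal C}e^{\sum_a(x_a+a)d_a}\,dt.$$
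By Lemma 7.1, the last integral equals
$$\sum_H\ \prod_{(b,w)\in H}\frac1{x_w-x_b+w-b},$$
where $H$ runs over the $\mathbf j$-trees with this coloring.

Let $R\to\infty$. A vertex decorated by $-R$ is black and belongs to an edge whose denominator tends to infinity. The terms containing such a vertex therefore tend to zero. The other terms converge to those of $C(\mathbf j)$.

Thus (6.2) gives $\log\Psi=K-\sum_is_i$. Substituting this into (5.2) proves (3.1). ∎
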